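\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,esint}
\allowdisplaybreaks

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\nn}{{\mathbb N}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\bp}{{\mathbb P}}
\newcommand{\ba}{{\mathbb A}}
\newcommand{\bd}{{\mathbb D}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A Direct Proof of the Quasiconformal Invariance of Triebel-Lizorkin Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it Mathematics Subject Classification:} Primary: 30C65; Secondary: 42B25, 42B35, 46E35}
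\footnotetext{{\it Key words and phrases:} quasiconformal mapping, Triebel-Lizorkin space, chain rule, fractional Haj\l asz gradient}}

\begin{center}
\begin{minipage}{12cm}\small
\noindent{\bf Abstract}\quad
This paper gives a short proof of the theorem of Koskela, Yang and Zhou that
$\dot F^s_{n/s,\,q}(\rn)$ is quasiconformally invariant whenever $n\ge2$, $s\in(0,1)$ and
$q\in(n/(n+s),\infty]$. The proof starts from the Littlewood-Paley definition and treats all $q$ at once
by a fractional chain rule. It needs no intermediate function space and no higher integrability
of the Jacobian. One more lemma recovers the pointwise characterizations of Besov and
Triebel-Lizorkin spaces on $\rn$.
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Let $n\ge2$. A homeomorphism $f:\rn\to\rn$ is {\it quasiconformal} if
$f\in W^{1,n}_{\rm loc}$ and, for some constant $K$,
$$|Df(x)|^n\le K|\det Df(x)|\quad\text{for almost all } x.$$
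This is equivalent to the metric definition of quasiconformality. It is also equivalent to
{\it quasisymmetry}, that is, to the existence of a homeomorphism $\eta$ of $[0,\infty)$ such that
$|x-a|\le t|x-b|$ implies $|f(x)-f(a)|\le\eta(t)|f(x)-f(b)|$; see \cite{v71,h01}.

The chain rule $|\nabla(u\circ f)|\le|Df|\,(|\nabla u|\circ f)$ and a change of variables show that
composition with $f$ is bounded on $\dot W^{1,n}(\rn)$. Reimann \cite{r74} obtained the same
conclusion for BMO, and the work of Bourdon and Pajot \cite{bp03} covers
$\dot F^s_{n/s,\,n/s}(\rn)$. Our purpose is to give a direct proof of the following result of
Koskela, Yang and Zhou \cite[Theorem 1.1]{kyz}. The spaces are defined in Section \ref{s2}.

\begin{thm}\label{t1.1}
Suppose that $n\ge2$, $s\in(0,1)$ and $q\in(n/(n+s),\infty]$. For every quasiconformal mapping
$f$ of $\rn$, the operators $u\mapsto u\circ f$ and $u\mapsto u\circ f^{-1}$ are bounded on
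$\dot F^s_{n/s,\,q}(\rn)$.
\end{thm}

We know of two earlier proofs. The one in \cite{kyz} first identifies $\dot F^s_{p,\,q}$ with a space
defined by pointwise inequalities, using grand Littlewood-Paley functions, almost diagonal operators
and a Sobolev-Poincar\'e inequality for exponents below one. It then treats $q=n/s$, $q>n/s$ and
$q<n/s$ separately, with the help of medians and Gehring's higher integrability theorem \cite{g73}.
Bonk, Saksman and Soto \cite{bss} found a more concise approach. They develop sequence spaces and a
trace theory on a hyperbolic filling, and extend $f$ to a quasi-isometry of the filling. To reach the
Fourier-analytic space, they identify their space with the pointwise one and then rely on the
first step of \cite{kyz}.

The proof below imitates the one for $\dot W^{1,n}$. Let $S_ku$ be the Littlewood-Paley partial sums
of $u$, and let $2^{-\kappa_j(x)}$ be the size of $f(B(x,2^{-j}))$. If $2^{-ks}g_k$ controls the
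increments of $S_ku$ at scale $2^{-k}$, we put
$$v_j(x)\equiv (S_{\kappa_j(x)}u)(f(x)),\qquad h_j(x)\equiv|Df(x)|^s\,g_{\kappa_j(x)}(f(x)).$$
Then $v_j\to u\circ f$, and $L^r$-means of $2^{-js}h_j$, with $r<1$, control the increments of $v_j$ at
scale $2^{-j}$. A telescoping sum converts this into a bound for the Littlewood-Paley pieces of
$u\circ f$, and a change of variables bounds $\{h_j\}$. Besides textbook facts on band-limited functions,
Sobolev functions and quasiconformal mappings, we use only the Fefferman-Stein maximal inequality. No result of
\cite{kyz} or \cite{bss} is used, nor is Gehring's theorem.

Several of the ideas are borrowed. Transporting approximations of $u$, rather than $u$ itself, is the
point of view of \cite{bp03,bss}. The counting of scales in Lemma \ref{l3.1}(ii) is
\cite[(5.5)]{kyz}, and a sequence like $\{h_j\}$ occurs in the case $q>n/s$ of that paper.
Lemma \ref{l2.1} is the usual computation behind characterizations by differences \cite{t83}.
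Estimate \eqref{e2.8} is a continuous form of a device of Frazier and Jawerth \cite{fj90}, which also
appears in \cite[Proposition 2.4]{bss}, and the two bounds \eqref{e3.3} are the starting point of
\cite{g73}. The simplification comes from pairing the two conditions in Definition \ref{d2.2}.
The first holds at every point of a ball, so $|Df|$ enters only through an elementary lower bound for the mean of a
small power. The second is exactly what this lower bound produces, and it already implies
membership in $\dot F^s_{p,\,q}$.

Theorem \ref{t1.1} is proved in Sections \ref{s2} and \ref{s3}. As a by-product, Section \ref{s4}
recovers \cite[Theorems 1.2 and 1.3]{kyz}, which concern the Haj\l asz-type spaces
$\dot M^s_{p,\,q}$ and $\dot N^s_{p,\,q}$ of Definition \ref{d4.1}. We do not treat the extensions to metric
measure spaces given in \cite{kyz,bss}.

\begin{thm}\label{t1.2}
Suppose that $n\in\nn$, $s\in(0,1)$ and $p\in(n/(n+s),\infty)$. With equivalent quasi-norms,
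$\dot F^s_{p,\,q}(\rn)=\dot M^s_{p,\,q}(\rn)$ for $q\in(n/(n+s),\infty]$, and
$\dot B^s_{p,\,q}(\rn)=\dot N^s_{p,\,q}(\rn)$ for $q\in(0,\infty]$.
\end{thm}

\begin{thm}\label{t1.3}
For $n\ge2$, $s\in(0,1]$ and $q\in(0,\infty]$, the conclusion of Theorem \ref{t1.1} holds for
$\dot M^s_{n/s,\,q}(\rn)$.
\end{thm}

We close with some {\it conventions}. We write $A\ls B$ if $A\le CB$, where $C$ may depend on the
fixed parameters, including $K$ and $\eta$, but not on functions, points or scales. The open ball
$B(x,2^{-k})$ is denoted by $B_k(x)$, and $\fint_E$ is the mean over $E$. A symbol $\vec g$ stands for a
sequence $\{g_k\}_{k\in\zz}$ of measurable functions with values in $[0,\infty]$, and $0\cdot\infty=0$.
When $p$ and $q$ are fixed, we abbreviate
$$\|\vec g\|\equiv\|\vec g\|_{L^p(\ell^q)}\equiv\big\|\,\|\{g_k\}_{k\in\zz}\|_{\ell^q}\big\|_{L^p(\rn)}.$$

\section{Some properties of $\dot F^s_{p,\,q}(\rn)$}\label{s2}

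This section contains a necessary condition (Lemma \ref{l2.1}) and a sufficient condition
(Lemma \ref{l2.2}) for membership in $\dot F^s_{p,\,q}(\rn)$. Throughout it,
\begin{equation}\label{e2.1}
s\in(0,1),\qquad p<\infty,\qquad q\le\infty,\qquad \frac n{n+s}<r<\min\{1,p,q\}.
\end{equation}

Fix a Schwartz function $\Phi$ with $\widehat\Phi(\xi)=1$ for $|\xi|\le1$, $\widehat\Phi(\xi)=0$ for
$|\xi|\ge2$, and $0<\widehat\Phi<1$ in between. Set
$$\Phi_k\equiv2^{kn}\Phi(2^k\cdot),\qquad S_ku\equiv\Phi_k*u,\qquad \Delta_ku\equiv S_ku-S_{k-1}u.$$

\begin{defn}\label{d2.1}
The space $\dot F^s_{p,\,q}(\rn)$ consists of the tempered distributions $u$, modulo polynomials, for which
$\|u\|_{\dot F^s_{p,\,q}}\equiv\|\{2^{ks}|\Delta_ku|\}_{k\in\zz}\|$ is finite. Other admissible
Littlewood-Paley kernels give equivalent quasi-norms \cite{t83}.
\end{defn}

\begin{rem}\label{r2.1}
To form $u\circ f$ one uses, as usual, the canonical representative of $u$. Let
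$\cl\equiv L^1(\rn,(1+|x|)^{-n-1}dx)$. Each class in $\dot F^s_{p,\,q}(\rn)$ contains a member of $\cl$,
namely
$$\sum_{k\le0}[\Delta_ku-\Delta_ku(0)]+\sum_{k>0}\Delta_ku.$$
Indeed, $\|\Delta_ku\|_{L^p}=O(2^{-ks})$. By the Bernstein-Nikol'skii inequalities, the second series
converges in $L^{\max\{p,1\}}$, while the terms of the first are $O(2^{-ks}\min\{1,2^k|x|\})$ and add up
to $O(|x|^s)$. The only polynomials in $\cl$ are the constants. We therefore regard
$\dot F^s_{p,\,q}(\rn)$ as the space of all $u\in\cl$ of finite quasi-norm, modulo constants.

For $u\in\cl$, we have $S_ku\to u$ almost everywhere as $k\to\infty$. Also, $\nabla S_ku\to0$ locally
uniformly as $k\to-\infty$, by $|\nabla\Phi_k(x)|\ls(2^{-k}+|x|)^{-n-1}$ and dominated convergence.
\end{rem}

We need two classical maximal inequalities. Write
$\cm_rg(x)\equiv\sup_{\rho>0}(\fint_{B(x,\rho)}|g|^r)^{1/r}$. For $0<r<\min\{p,q\}$, $p<\infty$ and $\epsilon>0$,
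\begin{equation}\label{e2.2}
\|\{\cm_rg_k\}_{k}\|\ls\|\vec g\|\qquad\text{and}\qquad
\Big\|\Big\{\sum_{j\in\zz}2^{-\epsilon|j-k|}g_j\Big\}_{k}\Big\|\ls\|\vec g\|.
\end{equation}
The first is the Fefferman-Stein inequality \cite{fs71} (for $q=\infty$, the scalar maximal theorem). The second
holds because $\|\cdot\|^{\min\{1,p,q\}}$ is subadditive and invariant under shifts of the index. Next, if $w\in L^p(\rn)$ is a
tempered distribution whose Fourier transform is supported in $\{|\xi|\le2^{j+1}\}$, then Peetre's
inequality (\cite{p75}, \cite[Sections 1.3.1 and 1.4.1]{t83}) states that
\begin{equation}\label{e2.3}
|w(y)|+2^{-j}|\nabla w(y)|\ls(1+2^j|y-z|)^{n/r}\cm_rw(z)\qquad\text{for all } y,z\in\rn.
\end{equation}

\begin{defn}\label{d2.2}
An {\it approximation} of a measurable function $u$ is a sequence $\{u_k\}_{k\in\zz}$ of everywhere
defined functions, not necessarily measurable, with $u_k\to u$ almost everywhere as $k\to\infty$.

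(i) For $N\in\nn$, write $\vec g\in\bp_N(u)$ if some approximation satisfies the {\it pointwise} condition
\begin{equation}\label{e2.4}
|u_l(y)-u_k(z)|\le2^{-ks}g_k(z)\qquad\text{whenever } |l-k|\le N,\ |y-z|\le2^{N-k}.
\end{equation}

(ii) Write $\vec h\in\ba_r(u)$ if some approximation satisfies the {\it averaged} condition
\begin{equation}\label{e2.5}
|u_{j+1}(y)-u_j(x)|\le2^{-js}\Big(\fint_{B_j(x)}h_j^r\Big)^{1/r}\qquad\text{whenever } y\in B_j(x).
\end{equation}
\end{defn}

\begin{lem}\label{l2.1}
Fix $N\in\nn$. For each $u\in\dot F^s_{p,\,q}(\rn)$, there is $\vec g\in\bp_N(u)$ with
$\|\vec g\|\ls\|u\|_{\dot F^s_{p,\,q}}$.
\end{lem}

\begin{proof}
Take $u_k\equiv S_ku$, and let $k,l,y,z$ be as in \eqref{e2.4}. By Remark \ref{r2.1},
$u_j(y)-u_j(z)\to0$ as $j\to-\infty$. Hence \eqref{e2.3}, applied on the segment from $z$ to $y$, gives
\begin{align*}
|u_l(y)-u_k(z)|&\le\sum_{|j-k|\le N}|\Delta_ju(y)|+\sum_{j\le k}|\Delta_ju(y)-\Delta_ju(z)|\\
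&\ls\sum_{j\le k+N}2^{j-k}\cm_r(\Delta_ju)(z)
\ls2^{-ks}\sum_{j\in\zz}2^{-(1-s)|j-k|}\cm_r(2^{js}\Delta_ju)(z).
\end{align*}
Let $g_k(z)$ be a suitable constant times the last sum, and apply \eqref{e2.2}.
\end{proof}

\begin{lem}\label{l2.2}
If $v$ is measurable, $\vec h\in\ba_r(v)$ and $\|\vec h\|<\infty$, then $v\in\cl$ and
$\|v\|_{\dot F^s_{p,\,q}}\ls\|\vec h\|$.
\end{lem}

\begin{proof}
Let $\{v_j\}$ be an approximation of $v$ as in \eqref{e2.5}, and put
$H_j(x)\equiv(\fint_{B_j(x)}h_j^r)^{1/r}$, so that $H_j\le\cm_rh_j$. Fix $x$ and $k$. If $y\in B_k(x)$ and
$v_j(y)\to v(y)$, then telescoping gives
\begin{equation}\label{e2.6}
|v(y)-v_k(x)|\le2^{-ks}H_k(x)+\sum_{j>k}2^{-js}H_j(y).
\end{equation}
For $j>k$ and $y\in B_k(x)$, we have $B_j(y)\subset B_{k-1}(x)$. This inclusion and Fubini's theorem show that
\begin{equation}\label{e2.7}
\sup_{B_k(x)}H_j\ls2^{(j-k)n/r}\cm_rh_j(x),\qquad \fint_{B_k(x)}H_j^r\ls[\cm_rh_j(x)]^r.
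\end{equation}
Writing $H_j=H_j^{1-r}H_j^r$, we deduce that
\begin{equation}\label{e2.8}
\fint_{B_k(x)}H_j\ls2^{(j-k)n(1/r-1)}\cm_rh_j(x).
\end{equation}
By \eqref{e2.1}, $\epsilon\equiv s-n(1/r-1)$ is positive. Averaging \eqref{e2.6} over $y$ now yields
$$\fint_{B_k(x)}|v-v_k(x)|\ls2^{-ks}G_k(x),\qquad\text{where}\quad
G_k\equiv\sum_{j\ge k}2^{-\epsilon(j-k)}\cm_rh_j.$$
Since also $|v_{j+1}(x)-v_j(x)|\le2^{-js}G_j(x)$, it follows that
$\fint_{B_i(x)}|v-v_k(x)|\ls\sum_{j=i}^k2^{-js}G_j(x)$ for all $i\le k$. Splitting $\rn$ into $B_k(x)$ and
dyadic annuli, we obtain
\begin{align*}
2^{ks}\int_\rn\frac{2^{kn}|v(y)-v_k(x)|}{(1+2^k|x-y|)^{n+1}}\,dy
&\ls2^{ks}\sum_{i\le k}2^{i-k}\fint_{B_i(x)}|v-v_k(x)|\\
&\ls\sum_{j\le k}2^{-(1-s)(k-j)}G_j(x).
\end{align*}
By \eqref{e2.2}, the last sums form a sequence of quasi-norm $\ls\|\vec h\|$. In particular they are
finite for almost all $x$, so $v\in\cl$. The kernel of $\Delta_k$ has integral zero, so the left-hand side is
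$\gs2^{ks}|\Delta_kv(x)|$. Lemma \ref{l2.2} follows.
\end{proof}

\section{Quasiconformal mappings}\label{s3}

Here we prove the chain rule (Lemma \ref{l3.2}) and deduce Theorem \ref{t1.1}. Fix $n\ge2$ and a
quasiconformal mapping $f$ of $\rn$. We use the following standard facts. For (i), and for the change of
variables formula behind (ii), see \cite{v71}; for (iii), see \cite[Proposition 10.8]{h01}.

\begin{prop}\label{p3.1}
{\rm(i)} The inverse $f^{-1}$ is quasiconformal, and both $f$ and $f^{-1}$ map null sets to null sets.

{\rm(ii)} For every measurable $g\ge0$,
\begin{equation}\label{e3.1}
\int_\rn(g\circ f)\,|Df|^n\le K\int_\rn g.
\end{equation}

{\rm(iii)} If $A\subset B$ are bounded sets of positive diameter, then
\begin{equation}\label{e3.2}
\Big[2\eta\Big(\frac{\diam B}{\diam A}\Big)\Big]^{-1}\le\frac{\diam f(A)}{\diam f(B)}
\le\eta\Big(\frac{2\diam A}{\diam B}\Big).
\end{equation}
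\end{prop}

Put $d_j(x)\equiv\diam f(B_j(x))$, and let $\kappa_j(x)$ be the integer with
$$2^{-\kappa_j(x)-1}<d_j(x)\le2^{-\kappa_j(x)}.$$
Since $d_j$ is continuous, $\kappa_j$ is a Borel function.

\begin{lem}\label{l3.1}
There is $N\in\nn$, depending only on $\eta$, such that the following hold for all $z\in\rn$ and $j\in\zz$.

{\rm(i)} If $y\in B_{j-1}(z)$ and $i\in\{j,j+1\}$, then $|\kappa_i(y)-\kappa_j(z)|\le N$ and
$|f(y)-f(z)|\le2^{N-\kappa_j(z)}$.

{\rm(ii)} The sequence $\{\kappa_i(z)\}_{i\in\zz}$ takes each value at most $N$ times, and tends to $\infty$
as $i\to\infty$.

{\rm(iii)} For each fixed $t\in(0,1)$, we have $\fint_{B_j(z)}|Df|^t\gs2^{(j-\kappa_j(z))t}$.
\end{lem}

\begin{proof}
(i) The balls $B_i(y)$ and $B_j(z)$ lie in $B_{j-2}(z)$. By \eqref{e3.2}, both $d_i(y)$ and $d_j(z)$ lie
between $d_{j-2}(z)/(2\eta(8))$ and $d_{j-2}(z)$. Moreover, $|f(y)-f(z)|\le d_{j-2}(z)$. So (i) holds for all
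large $N$.

(ii) Take $N$ so large that also $\eta(2^{1-N})\le1/2$. For $i\ge j+N$, \eqref{e3.2} gives
$d_i(z)\le d_j(z)/2$, and hence $\kappa_i(z)>\kappa_j(z)$.

(iii) Let $B\equiv B_j(z)$ and $d\equiv d_j(z)$. A fixed proportion of the pairs $(a,b)\in B\times B$ satisfy
$|a-b|\ge2^{-j}$, and for these $|f(a)-f(b)|\gs d$ by \eqref{e3.2}. The Poincar\'e inequality and
\eqref{e3.1} therefore give
\begin{equation}\label{e3.3}
d\ls\fint_B\fint_B|f(a)-f(b)|\,da\,db\ls2^{-j}\fint_B|Df|,\qquad
\int_B|Df|^n\le K|f(B)|\ls d^n.
\end{equation}
Thus $w\equiv|Df|/(2^jd)$ satisfies $\fint_Bw\gs1$ and $\fint_Bw^n\ls1$. As $t<1<n$, we can write
$1=\theta t+(1-\theta)n$ with $\theta\in(0,1)$. By the H\"older inequality,
$$1\ls\fint_Bw\le\Big(\fint_Bw^t\Big)^\theta\Big(\fint_Bw^n\Big)^{1-\theta}\ls\Big(\fint_Bw^t\Big)^\theta,$$
which is (iii).
\end{proof}

\begin{lem}\label{l3.2}
Let $s\in(0,1]$, $p=n/s$, $q\in(0,\infty]$ and $r\in(0,1)$, and let $N$ be as in Lemma \ref{l3.1}. Given a
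measurable function $u$ and $\vec g\in\bp_N(u)$, set
$$h_j(z)\equiv|Df(z)|^s\,g_{\kappa_j(z)}(f(z)).$$
Then $C\vec h\in\ba_r(u\circ f)$ for a constant $C$ independent of $u$ and $\vec g$, and
$\|\vec h\|\le N^{1/q}K^{1/p}\|\vec g\|$.
\end{lem}

\begin{proof}
The functions $u\circ f$ and $h_j$ are measurable by Proposition \ref{p3.1}(i). By Lemma \ref{l3.1}(ii),
$$\|\vec h(z)\|_{\ell^q}\le N^{1/q}|Df(z)|^s\|\vec g(f(z))\|_{\ell^q}.$$
Since $sp=n$, the bound for $\|\vec h\|$ follows from \eqref{e3.1}.

Let $\{u_k\}$ be an approximation of $u$ as in \eqref{e2.4}, and put $v_j(x)\equiv u_{\kappa_j(x)}(f(x))$. By
Lemma \ref{l3.1}(ii) and Proposition \ref{p3.1}(i), $\{v_j\}$ is an approximation of $u\circ f$.

Fix $j$, $x$ and $y\in B_j(x)$. For {\it every} $z\in B_j(x)$, both $x$ and $y$ lie in $B_{j-1}(z)$. So
Lemma \ref{l3.1}(i) allows us to compare each of $v_{j+1}(y)$ and $v_j(x)$ with $v_j(z)$ by \eqref{e2.4}:
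$$|v_{j+1}(y)-v_j(x)|\le2\cdot2^{-\kappa_j(z)s}g_{\kappa_j(z)}(f(z))\ls2^{-\kappa_j(x)s}g_{\kappa_j(z)}(f(z)).$$
Multiply by $|Df(z)|^s$ and take the $L^r$-mean over $z\in B_j(x)$. By Lemma \ref{l3.1}(iii) with $t=sr$,
$$2^{(j-\kappa_j(x))s}\,|v_{j+1}(y)-v_j(x)|\ls2^{-\kappa_j(x)s}\Big(\fint_{B_j(x)}h_j^r\Big)^{1/r}.$$
The factor $2^{-\kappa_j(x)s}$ cancels, and what remains is \eqref{e2.5} for $\{v_j\}$ and $C\vec h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.1}]
Let $p=n/s$. Since $q>n/(n+s)$, we can choose $r$ as in \eqref{e2.1}. Given $u\in\dot F^s_{p,\,q}(\rn)$,
take $N$ from Lemma \ref{l3.1}, then $\vec g$ from Lemma \ref{l2.1}, and then $\vec h$ from Lemma \ref{l3.2}. By
Lemma \ref{l2.2}, $u\circ f\in\cl$ and
$$\|u\circ f\|_{\dot F^s_{p,\,q}}\ls\|\vec h\|\ls\|\vec g\|\ls\|u\|_{\dot F^s_{p,\,q}}.$$
The same argument applies to $f^{-1}$, and Theorem \ref{t1.1} is proved.
\end{proof}

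\section{Haj\l asz-Besov and Haj\l asz-Triebel-Lizorkin spaces on $\rn$}\label{s4}

This section, which is not needed for Theorem \ref{t1.1}, derives Theorems \ref{t1.2} and \ref{t1.3} from the
lemmas above. The Besov space $\dot B^s_{p,\,q}(\rn)$ is obtained from Definition \ref{d2.1} on replacing
$\|\cdot\|$ by $\|\vec g\|_{\ell^q(L^p)}\equiv\|\{\|g_k\|_{L^p}\}_k\|_{\ell^q}$. The next definition is from
\cite{kyz} and builds on the work of Haj\l asz \cite{h96}.

\begin{defn}\label{d4.1}
Let $s,p\in(0,\infty)$ and $q\in(0,\infty]$. For a measurable function $u$, write $\vec\gamma\in\bd^s(u)$ if,
for all $k\in\zz$ and all $x,y$ outside a fixed null set,
\begin{equation}\label{e4.1}
|u(x)-u(y)|\le|x-y|^s[\gamma_k(x)+\gamma_k(y)]\qquad\text{whenever } 2^{-k-1}\le|x-y|<2^{-k}.
\end{equation}
The quasi-norms of $u$ in $\dot M^s_{p,\,q}(\rn)$ and $\dot N^s_{p,\,q}(\rn)$ are the infima over $\bd^s(u)$ of
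$\|\vec\gamma\|_{L^p(\ell^q)}$ and $\|\vec\gamma\|_{\ell^q(L^p)}$, respectively. Each space consists of the
functions of finite quasi-norm.
\end{defn}

\begin{lem}\label{l4.1}
Let $s,p\in(0,\infty)$, $q\in(0,\infty]$, $0<r<\min\{p,q\}$ and $N\in\nn$, and let $u$ be measurable.

{\rm(i)} If $\vec\gamma\in\bd^s(u)$ and $\|\vec\gamma\|<\infty$, then some $\vec g\in\bp_N(u)$ satisfies
$\|\vec g\|\ls\|\vec\gamma\|$.

{\rm(ii)} If $\vec g\in\bp_N(u)$, then $2\vec g\in\ba_r(u)$.

{\rm(iii)} If $\vec h\in\ba_r(u)$, then some $\vec\gamma\in\bd^s(u)$ satisfies $\|\vec\gamma\|\ls\|\vec h\|$.
\end{lem}

\begin{proof}
(i) Set every $\gamma_i$ equal to $\infty$ on the exceptional set, so that \eqref{e4.1} holds everywhere, and let
$\Gamma_k\equiv\sum_{|i-k|\le2N+4}\gamma_i$. For each $x$ and $k$, pick a point $\xi_k(x)\in B_k(x)$ at which
$\Gamma_k^r$ is at most its mean over $B_k(x)$, and put $u_k(x)\equiv u(\xi_k(x))$.

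Given $z$ and $k$, pick in the same way a point $c\in B_{k-N-3}(z)\setminus B_{k-N-2}(z)$ with
$\Gamma_k(c)\ls\cm_r\Gamma_k(z)$. Every $a\in B_{k-N-1}(z)$ satisfies $2^{N+1-k}<|a-c|<2^{N+4-k}$, so
\eqref{e4.1} gives
\begin{equation}\label{e4.2}
|u(a)-u(c)|\ls2^{-ks}[\Gamma_l(a)+\cm_r\Gamma_k(z)]\qquad\text{for } |l-k|\le N.
\end{equation}
If $l$ and $y$ are as in \eqref{e2.4}, then $B_l(y)\subset B_{k-N-1}(z)$, and hence
$\Gamma_l(\xi_l(y))\ls\cm_r\Gamma_l(z)$. Using \eqref{e4.2} for $a=\xi_l(y)$ and for $a=\xi_k(z)$, we obtain
\eqref{e2.4} with $g_k\equiv C\sum_{|l-k|\le N}\cm_r\Gamma_l$. By \eqref{e2.2}, $\|\vec g\|\ls\|\vec\gamma\|$.

Using \eqref{e4.2} for $a=z$ and for $a=\xi_k(z)$, we obtain $|u-u_k|\ls2^{-ks}(\Gamma_k+\cm_r\Gamma_k)$. The
$L^p$-quasi-norm of the right-hand side is $O(2^{-ks})$, so $u_k\to u$ almost everywhere.

(ii) For $y,z\in B_j(x)$, comparison with $u_j(z)$ gives $|u_{j+1}(y)-u_j(x)|\le2\cdot2^{-js}g_j(z)$. Now take
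the $L^r$-mean in $z$.

(iii) Suppose that $2^{-k-1}\le|x-y|<2^{-k}$ and that the approximation converges to $u$ at $x$ and $y$. The
telescoping bound \eqref{e2.6}, applied to the two points $x,y\in B_k(x)$, gives
$$|u(x)-u(y)|\le2\sum_{j\ge k}2^{-js}[\cm_rh_j(x)+\cm_rh_j(y)].$$
Take $\gamma_k\equiv2^{1+s}\sum_{j\ge k}2^{-(j-k)s}\cm_rh_j$ and apply \eqref{e2.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
Choose $r$ as in \eqref{e2.1} and $N=1$. Lemma \ref{l2.1} and Lemma \ref{l4.1}(ii), (iii) give the continuous
inclusion $\dot F^s_{p,\,q}(\rn)\subset\dot M^s_{p,\,q}(\rn)$. Lemma \ref{l4.1}(i), (ii) and Lemma \ref{l2.2} give
the reverse one.

In these three lemmas and in Remark \ref{r2.1}, the quasi-norm $\|\cdot\|$ and the condition $r<q$ enter only
through monotonicity, the bound $\|g_k\|_{L^p}\le\|\vec g\|$, and \eqref{e2.2}. All three properties hold for
$\ell^q(L^p)$ when $r<p$ and $q\in(0,\infty]$, with the scalar maximal theorem in place of the
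Fefferman-Stein inequality. So any $r\in(n/(n+s),\min\{1,p\})$ yields
$\dot B^s_{p,\,q}(\rn)=\dot N^s_{p,\,q}(\rn)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
Let $p=n/s$, $0<r<\min\{1,q\}$, and let $N$ be as in Lemma \ref{l3.1}. Apply Lemma \ref{l4.1}(i) to $u$, then
Lemma \ref{l3.2}, and then Lemma \ref{l4.1}(iii) to $u\circ f$. This gives
$\|u\circ f\|_{\dot M^s_{p,\,q}}\ls\|u\|_{\dot M^s_{p,\,q}}$, and the same holds for $f^{-1}$.
\end{proof}

\end{document}
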